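\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\First}{\mathsf{First}_t}
\newcommand{\FirstHits}{\ensuremath{\mathsf{FirstHits}}}
\newcommand{\Wait}{\ensuremath{\mathsf{WaitF0}}}
\newcommand{\rr}{\textcircled{r}}

\title{$F_0$ Estimation and Model Counting by Waiting Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pavan \rr\ Vinodchandran \rr\ Bhattacharyya \rr\ Meel showed that the number of assignments satisfying some formula in a stream of DNF formulas can be estimated in space $O(n\eps^{-2}\log(1/\delta))$ and polynomial time per formula, however long the stream is. We give a simpler, self-contained proof, with the same space bound and a better time bound.

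Instead of hashing the solutions, we run the naive Monte Carlo experiment on an affine sequence of sample points and record when its first successes occur. The successes of a DNF term are the solutions of one linear system, and one Gaussian elimination lists them in order. The proof needs no collision analysis, no separate estimator for small counts, no sampling levels and no prefix search. It also gives the bounds of the same paper for affine spaces, multidimensional ranges, arithmetic progressions and model counting.
\end{abstract}

\section{Introduction}

\emph{Model counting} asks for the number of solutions of a Boolean formula. \emph{$F_0$ estimation} asks for the number of distinct elements in a data stream. Pavan \rr\ Vinodchandran \rr\ Bhattacharyya \rr\ Meel~\cite{PVBM21} showed how to carry algorithms from either problem to the other. The two meet in the setting of \emph{DNF streams}, where each item is a DNF formula on $n$ variables and $F_0$ is the number of assignments that satisfy at least one item.

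Their main theorem on such streams~\cite[Theorem~4]{PVBM21} states that an $(\eps,\delta)$-estimate of $F_0$ can be computed with
\[
\text{space } O\!\left(n\,\eps^{-2}\log\tfrac1\delta\right)
\qquad\text{and}\qquad
\text{time } O\!\left(k\,n^4\eps^{-2}\log\tfrac1\delta\right)
\text{ per item with $k$ terms.}
\]
A stream with one item gives a fully polynomial randomized approximation scheme (FPRAS) for \#DNF, and their results on multidimensional ranges are derived from this theorem. Our purpose is to prove it more simply. We first review what the existing approaches require.

\subsection*{Model Counting}

The naive way to count solutions is to draw random assignments and see how often they satisfy the formula. This takes exponential time when solutions are rare. For DNF formulas, Karp and Luby~\cite{KL83} avoided the difficulty by changing the sample space. For general formulas, Stockmeyer~\cite{Sto83} used hashing and an NP oracle. Chakraborty, Meel and Vardi~\cite{CMV16} observed that hashing also gives an FPRAS for \#DNF, because the solutions of a term within one cell of a linear hash function can be found by Gaussian elimination. Meel, Shrotri and Vardi~\cite{MSV17} developed this approach further.

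\subsection*{$F_0$ Estimation over Sets}

Three approaches to DNF streams are available.

The \emph{minimum} approach is the one used in the proof in~\cite{PVBM21}. It keeps the $t=\Theta(\eps^{-2})$ smallest hash values of the solutions, and its accuracy is quoted from Bar-Yossef et al.~\cite{BJKST02}. A complete proof must rule out collisions among the hash values, give a separate answer when there are fewer than $t$ solutions, and find the smallest elements in the image of a term. The last step is done in~\cite{PVBM21} by a repeated successor search over prefixes, with a Gaussian elimination for each prefix tested.

The \emph{bucketing} approach~\cite{GT01,CMV16} keeps the solutions in one hash cell and halves the cell whenever it overflows. Its linear algebra is more direct. However, the algorithm must maintain a sampling level, and the analysis must deal with the dependence of the final level on the hash function.

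The \emph{resampling} approach~\cite{MVC21,CVM22} uses no hash functions, applies to more general sets, and has update time with a better dependence on $n$. It does not give the theorem above, because its space grows with the length of the stream. The refinements that remove this dependence have space bounds superlinear in $n$~\cite{MCV22,NVGMPC24}.

\subsection*{Toward a Shorter Proof}

The extra work in the minimum approach comes from taking the \emph{image} of the solution set under a hash function. We reverse the direction of the map and take a \emph{preimage}. A random affine map $g$ from binary integers to assignments defines a sequence of samples $g(0),g(1),g(2),\dots$. If the $t$-th satisfying sample occurs at position $T$, then about a $t/T$ fraction of all assignments are solutions. This is the naive Monte Carlo estimator, and the three difficulties do not arise for it.
\begin{itemize}
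\item Sampling is with replacement, so it does not matter whether $g$ is injective.
\item A solution can be drawn many times, so a formula with one solution is treated like any other.
\item The positions at which a term is satisfied are the solutions of a linear system, so we can jump directly to the first $t$ of them.
\end{itemize}

The ingredients have earlier sources. Sampling until the $t$-th success is classical~\cite{Hal45,DKLR00}, as is pairwise independent sampling~\cite{CG89}. The first hits of a shared random sequence are used as a similarity sketch by Shrivastava~\cite{Shr16} and Christiani~\cite{Chr20}. Achlioptas and Jiang~\cite{AJ15} use explicitly generated random affine subspaces for counting. Bhore et al.~\cite{BBCW26} list the points of a pairwise independent sample inside a convex body by integer programming. Our use of Chebyshev's inequality at two thresholds follows~\cite{BJKST02}, which together with~\cite{PVBM21} is the closest earlier work. What we add is the observation that the waiting times of an affine sequence make both the analysis and the update immediate.

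\subsection*{Our Contributions}

\begin{enumerate}
\item We prove the DNF stream theorem from first principles. The space bound is unchanged, and the factor $n^4\eps^{-2}$ in the time bound becomes $n^3+n^2\eps^{-2}$. The same proof covers streams of affine spaces~\cite[Theorem~6]{PVBM21}.
\item We deduce the bounds for multidimensional ranges and arithmetic progressions~\cite[Theorem~5 and Corollary~1]{PVBM21}.
\item With the same estimator we obtain the model counting guarantees of~\cite[Theorems~1--3]{PVBM21}. Those theorems concern three particular algorithms. We meet their bounds with a different algorithm and do not reanalyze theirs.
\end{enumerate}

\subsection*{Organization}

Section~\ref{sec:notation} fixes notation and defines the sample sequence. Section~\ref{sec:main} proves the main theorem. Sections~\ref{sec:ranges} and~\ref{sec:counting} give the applications to ranges and to model counting, and Section~\ref{sec:conclusion} concludes.

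\section{Notation}\label{sec:notation}

We take $n\ge2$, $0<\eps\le1$ and $0<\delta\le1/2$. Logarithms are to base $2$. An integer in $[0,2^m)$ is identified with its binary expansion in $\F^m$, and arithmetic on vectors and matrices is over $\F$. For a set $Y$ of nonnegative integers, $\First(Y)$ is the set of its $t$ smallest elements, or all of $Y$ if $|Y|<t$.

\paragraph{Streams and estimates.}
A stream is a sequence of sets $S_1,S_2,\ldots\subseteq\F^n$, fixed independently of the algorithm's random bits, and $F_0=|\bigcup_j S_j|$. A number $c$ is \emph{$\eps$-close} to $F$ if $F/(1+\eps)\le c\le(1+\eps)F$. An \emph{$(\eps,\delta)$-estimate} is a random number that is $\eps$-close with probability at least $1-\delta$.

Space is counted as in the proof of~\cite[Theorem~4]{PVBM21}: it is the number of bits kept from one item to the next, including random seeds. Both that algorithm and ours also use $O(n^2)$ bits of temporary storage for Gaussian elimination while processing an item.

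\paragraph{Affine spaces.}
An \emph{affine space} is a possibly empty set $\{x\in\F^n: Cx=e\}$, given by $O(n)$ equations. A DNF term is an affine space, since each literal is an equation $x_j=0$ or $x_j=1$. A DNF formula with $k$ terms is therefore a union of $k$ affine spaces.

\paragraph{The sample sequence.}
Let $\mathcal H(m,n)$ be the family of maps $g(i)=Ai+b$ from $\F^m$ to $\F^n$ in which $A$ is a Toeplitz matrix, that is, $A_{r,c}=\alpha_{r-c}$. A random member is specified by $O(m+n)$ independent uniform bits, namely the $\alpha$'s and the entries of $b$. The following fact is standard~\cite{MNT93}.

\begin{lemma}\label{lem:pair}
For random $g\in\mathcal H(m,n)$, the samples $g(0),\dots,g(2^m-1)$ are uniform and pairwise independent.
\end{lemma}

\begin{proof}
Let $i\ne i'$, and let $c$ be the first nonzero coordinate of the vector $u=i\oplus i'$. Then $(Au)_r$ is $\alpha_{r-c}$ plus $\alpha$'s with smaller subscripts. So each coordinate of $Au$ contains a random bit that occurs in no earlier coordinate, and $Au=g(i)+g(i')$ is uniform. Given $A$, the sample $g(i)=Ai+b$ is still uniform. Hence the pair $(g(i),g(i'))$ is uniform.
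\end{proof}

\section{From Waiting Times to Streaming}\label{sec:main}

\subsection{The Estimator}

Set
\[
t=\lceil 96/\eps^2\rceil,\qquad m=n+\lceil\log 2t\rceil,
\]
and pick $g\in\mathcal H(m,n)$ at random. A position $i\in[0,2^m)$ is a \emph{hit} of a set $S\subseteq\F^n$ if $g(i)\in S$. The \emph{waiting time} $T$ of $S$ is its $t$-th smallest hit, or $\infty$ if there are fewer than $t$ hits. Our estimate of $|S|$ is $t2^n/T$, read as $0$ when $T=\infty$.

\begin{lemma}\label{lem:wait}
For every $S\subseteq\F^n$, the estimate $t2^n/T$ is $\eps$-close to $|S|$ with probability at least $7/8$.
\end{lemma}

\begin{proof}
The empty set has estimate $0$, so assume $p=|S|/2^n\ge2^{-n}$. It suffices to have $s_-\le T<s_+$, where
\[
s_-=\frac{t}{(1+\eps)p},\qquad s_+=\frac{(1+\eps)t}{p}\le 2t\,2^n\le 2^m .
\]
Let $Z_\pm$ be the number of hits less than $s_\pm$. Then $s_-\le T<s_+$ holds exactly when $Z_-<t\le Z_+$. By Lemma~\ref{lem:pair}, $Z_\pm$ is a sum of $\lceil s_\pm\rceil$ pairwise independent indicators of mean $p$, so its variance is at most its mean. Since $1/(1+\eps)\le1-\eps/2$ and $\eps t\ge6$,
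\[
\E Z_-\le \frac{t}{1+\eps}+1\le t-\frac{\eps t}{3},
\qquad\qquad
t+\eps t\le \E Z_+\le 3t .
\]
Chebyshev's inequality gives
\[
\Pr[Z_-\ge t]+\Pr[Z_+<t]\le\frac{t}{(\eps t/3)^2}+\frac{3t}{(\eps t)^2}=\frac{12}{\eps^2t}\le\frac18 .\qedhere
\]
\end{proof}

\subsection{Finding the First Hits}

The waiting time may be exponentially large, so we cannot examine the samples one at a time. For an affine space there is no need to.

\begin{proposition}\label{prop:hits}
There is an algorithm \FirstHits\ that, given $g$, $t$ and an affine space $X$, lists $\First(g^{-1}(X))$ in increasing order in time $O(m^3+tm^2)$.
\end{proposition}

\begin{proof}
The hits of $X=\{x:Cx=e\}$ are the solutions $i$ of
\[
(CA)\,i=e+Cb .
\]
Bring this system to reduced row echelon form, taking the bits of $i$ from least to most significant. Forming and reducing the system takes time $O(m^3)$. If it is inconsistent, there are no hits. Otherwise the free bits can be set arbitrarily, and each remaining bit is determined by the free bits that are \emph{more significant} than it. The most significant bit at which two solutions differ is therefore free, so the solutions are in the same order as their strings of free bits. Count $0,1,2,\dots$ in binary on the free bits, stopping after $t$ values or when they run out. Completing each solution takes time $O(m^2)$.
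\end{proof}

\subsection{The Streaming Algorithm}

Algorithm~\ref{alg:wait} maintains the first $t$ hits of the union seen so far. It does this for several independent sequences and returns the median estimate.

\begin{algorithm}[ht]
\caption{$\Wait(n,\eps,\delta)$}\label{alg:wait}
\begin{algorithmic}[1]
\State $t\gets\lceil96/\eps^2\rceil$;\quad $m\gets n+\lceil\log2t\rceil$;\quad $R\gets2\lceil\log(1/\delta)\rceil+1$
\State pick $g_1,\dots,g_R\in\mathcal H(m,n)$ independently;\quad $L_1,\dots,L_R\gets\emptyset$
\For{each term or affine space $X$ of each item}
  \For{$j=1,\dots,R$}
    \State $L_j\gets\First\bigl(L_j\cup\FirstHits(g_j,t,X)\bigr)$
  \EndFor
\EndFor
\For{$j=1,\dots,R$}
  \State $c_j\gets t2^n/\max L_j$ if $|L_j|=t$, and $c_j\gets0$ otherwise
\EndFor
\State \Return $\mathrm{Median}(c_1,\dots,c_R)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For streams of DNF formulas, and more generally of unions of affine spaces, an $(\eps,\delta)$-estimate of $F_0$ can be computed in one pass and space $O(n\eps^{-2}\log\frac1\delta)$. An item with $k$ terms or affine spaces is processed in worst-case time $O\bigl(k\,(n^3+n^2\eps^{-2})\log\frac1\delta\bigr)$.
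\end{theorem}

\begin{proof}
Let $S$ be the union of the stream. Preimages preserve unions, and
\[
\First(Y\cup Y')=\First\bigl(\First(Y)\cup\First(Y')\bigr).
\]
So \Wait\ ends with $L_j=\First(g_j^{-1}(S))$, and $c_1,\dots,c_R$ are independent copies of the estimate in Lemma~\ref{lem:wait}. If their median is not $\eps$-close to $|S|$, then more than half of them are not. By a union bound over subsets of the copies, this has probability at most $2^R8^{-R/2}=2^{-R/2}\le\delta$.

Each copy stores $O(tm)$ bits. For each affine space it spends time $O(m^3+tm^2)$ on Proposition~\ref{prop:hits} and on merging two sorted lists. If $t\le2^n$, then $m\le2n+1$ and these are the stated bounds. If $t>2^n$, the whole universe fits in the allowed space: we keep instead one bit for each of its points, update this table in time $O(n^2t)$ per affine space, and count exactly.
\end{proof}

\section{From Affine Spaces to Multidimensional Ranges}\label{sec:ranges}

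A \emph{$d$-dimensional range} is a product of $d$ integer intervals in $[0,2^n)$, viewed as a subset of $\F^{nd}$. In~\cite[Lemma~4]{PVBM21} it is written as a DNF formula with at most $(2n)^d$ terms. With affine spaces we can pair up the pieces of the usual dyadic decomposition, which saves the factor $2^d$.

\begin{lemma}\label{lem:range}
Every integer interval $I\subseteq[0,2^n)$ is a union of $n$ affine spaces, each computable from the endpoints of $I$ in time $O(n^2)$.
\end{lemma}

\begin{proof}
For $0\le j<n$, a \emph{$j$-block} is the set of $2^j$ integers with given top $n-j$ bits. Let $X_j$ be the union of the first and the last $j$-block contained in $I$, or the empty set if $I$ contains none. The top bits $y,z$ of these two blocks are found by rounding the endpoints of $I$. A string $w$ lies in $\{y,z\}$ exactly when $w+y$ is zero on the coordinates where $y$ and $z$ agree and constant on those where they differ. These are linear equations, so $X_j$ is an affine space.

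Given $x\in I$, take the largest $j<n$ for which the $j$-block of $x$ lies in $I$. Suppose $x\notin X_j$. Then both neighboring $j$-blocks lie in $I$. There are thus at least three $j$-blocks, so $j+1<n$, and the $(j+1)$-block of $x$ lies in $I$. This contradicts the choice of $j$.
\end{proof}

\begin{corollary}\label{cor:range}
For streams of $d$-dimensional ranges, an $(\eps,\delta)$-estimate of $F_0$ can be computed in space $O(nd\,\eps^{-2}\log\frac1\delta)$ and time $O\bigl(n^d\,((nd)^3+(nd)^2\eps^{-2})\log\frac1\delta\bigr)$ per item. The same holds for products of $d$ arithmetic progressions whose common differences are powers of two.
\end{corollary}

\begin{proof}
A product of affine spaces is an affine space. By Lemma~\ref{lem:range}, a range is thus a union of $n^d$ affine spaces in $\F^{nd}$. Generate them one at a time and apply Theorem~\ref{thm:main}. A progression with difference $2^h$ is an interval with its $h$ lowest bits prescribed, which only adds equations to each affine space.
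\end{proof}

\section{From Waiting Times to Counting}\label{sec:counting}

Lemma~\ref{lem:wait} assumes nothing about the set $S$. To count the solutions of an arbitrary formula, it is therefore enough to locate its waiting time.

\begin{corollary}\label{cor:count}
There is an FPRAS for \#DNF. For a CNF formula $\varphi$ on $n$ variables, an $(\eps,\delta)$-estimate of the number of solutions can be computed in time polynomial in $|\varphi|$, $1/\eps$ and $\log\frac1\delta$, with $O(\log\frac n\eps\cdot\log\frac1\delta)$ calls to an NP oracle.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:main} for a stream with one item.

For the second, define $t$, $m$ and $g$ with $\eta=1/\lceil3/\eps\rceil$ in place of $\eps$, and let $T$ be the waiting time of the solution set. Whether $T<s$ is an NP question: a witness is a list of $t$ distinct hits less than $s$. Put $s_j=(1+\eta)^j$ for $0\le j\le J=m/\eta$, so that $s_0\le T$ and $s_J\ge2^m$. If $T<s_J$ fails, then $T=\infty$ and we output $0$. Otherwise binary search finds $j$ with $s_{j-1}\le T<s_j$, using $O(\log J)=O(\log\frac n\eps)$ calls, and we output $t2^n/s_j$. Since $(1+\eta)^2\le1+\eps$, Lemma~\ref{lem:wait} shows that the output is $\eps$-close with probability at least $7/8$. Take the median of $R$ runs, as in Theorem~\ref{thm:main}.
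\end{proof}

\begin{remark}
The number of calls is within the bound $O(\eps^{-2}\log n\log\frac1\delta)$ of~\cite[Theorem~3]{PVBM21}, and no rough estimate of the count is needed as input. The saving comes from queries that involve $t$ copies of $\varphi$, and we claim no novelty for a logarithmic number of such large queries (cf.~\cite{Sto83}). One can instead ask whether a given interval contains a hit, which involves only one copy of $\varphi$. Binary search then finds each successive hit with $O(m)$ calls. Counting exhaustively when $t>2^n$, this gives the bound $O(n\eps^{-2}\log\frac1\delta)$ of~\cite[Theorems~1 and~2]{PVBM21}.
\end{remark}

\section{Conclusion and Open Questions}\label{sec:conclusion}

The DNF stream theorem follows from two properties of an affine sample sequence: its points are pairwise independent, and its visits to an affine space solve a linear system. We close with two questions about this approach.

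\begin{description}
\item[Faster updates.] For a DNF term, the system in Proposition~\ref{prop:hits} consists of selected rows of a Toeplitz matrix. Can this structure, or another choice of sequence, bring the update time close to linear in $n$?
\item[High dimensions.] Resampling handles a $d$-dimensional range in time polynomial in $n$ and $d$~\cite{MVC21,MCV22}, with more space than Corollary~\ref{cor:range}. Is there a pairwise independent sequence with an $O(nd)$-bit seed whose first hits in a range can be found in polynomial time? It would achieve both bounds at once.
\end{description}

\begin{thebibliography}{99}

\bibitem{AJ15}
D.~Achlioptas and P.~Jiang.
Stochastic integration via error-correcting codes.
In \emph{Proc.\ UAI}, 2015.

\bibitem{BJKST02}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, D.~Sivakumar, and L.~Trevisan.
Counting distinct elements in a data stream.
In \emph{Proc.\ RANDOM}, pages 1--10, 2002.

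\bibitem{BBCW26}
S.~Bhore, K.~Bringmann, T.~M. Chan, and Y.~Wang.
Dynamic and streaming algorithms for union volume estimation.
arXiv:2602.16306, 2026.

\bibitem{CVM22}
Sourav Chakraborty \rr\ N.~V. Vinodchandran \rr\ K.~S. Meel.
Distinct elements in streams: An algorithm for the (text) book.
In \emph{Proc.\ ESA}, 2022. Revised version: arXiv:2301.10191.

\bibitem{CMV16}
Supratik Chakraborty, K.~S. Meel, and M.~Y. Vardi.
Algorithmic improvements in approximate counting for probabilistic inference: From linear to logarithmic SAT calls.
In \emph{Proc.\ IJCAI}, 2016.

\bibitem{CG89}
B.~Chor and O.~Goldreich.
On the power of two-point based sampling.
\emph{Journal of Complexity}, 5, 1989.

\bibitem{Chr20}
T.~Christiani.
DartMinHash: Fast sketching for weighted sets.
arXiv:2005.11547, 2020.

\bibitem{DKLR00}
P.~Dagum, R.~Karp, M.~Luby, and S.~Ross.
An optimal algorithm for Monte Carlo estimation.
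\emph{SIAM Journal on Computing}, 29(5), 2000.

\bibitem{GT01}
P.~B. Gibbons and S.~Tirthapura.
Estimating simple functions on the union of data streams.
In \emph{Proc.\ SPAA}, pages 281--291, 2001.

\bibitem{Hal45}
J.~B.~S. Haldane.
On a method of estimating frequencies.
\emph{Biometrika}, 33, 1945.

\bibitem{KL83}
R.~M. Karp and M.~Luby.
Monte-Carlo algorithms for enumeration and reliability problems.
In \emph{Proc.\ FOCS}, 1983.

\bibitem{MNT93}
Y.~Mansour, N.~Nisan, and P.~Tiwari.
The computational complexity of universal hashing.
\emph{Theoretical Computer Science}, 107, 1993.

\bibitem{MCV22}
K.~S. Meel \rr\ Sourav Chakraborty \rr\ N.~V. Vinodchandran.
Estimation of the size of union of Delphic sets: Achieving independence from stream size.
In \emph{Proc.\ PODS}, 2022.

\bibitem{MSV17}
K.~S. Meel, A.~A. Shrotri, and M.~Y. Vardi.
On hashing-based approaches to approximate DNF-counting.
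In \emph{Proc.\ FSTTCS}, 2017. arXiv:1710.05247.

\bibitem{MVC21}
K.~S. Meel \rr\ N.~V. Vinodchandran \rr\ Sourav Chakraborty.
Estimating the size of union of sets in streaming models.
In \emph{Proc.\ PODS}, pages 126--137, 2021. Revised version: arXiv:2607.26997.

\bibitem{NVGMPC24}
M.~Nandi \rr\ N.~V. Vinodchandran \rr\ A.~Ghosh \rr\ K.~S. Meel \rr\ S.~Pal \rr\ Sourav Chakraborty.
Improved streaming algorithm for the Klee's measure problem and generalizations.
In \emph{Proc.\ APPROX/RANDOM}, 2024.

\bibitem{PVBM21}
A.~Pavan \rr\ N.~V. Vinodchandran \rr\ A.~Bhattacharyya \rr\ K.~S. Meel.
Model counting meets $F_0$ estimation.
In \emph{Proc.\ PODS}, pages 299--311, 2021. Statement numbers refer to arXiv:2105.00639.

\bibitem{Shr16}
A.~Shrivastava.
Exact weighted minwise hashing in constant time.
arXiv:1602.08393, 2016.

\bibitem{Sto83}
L.~Stockmeyer.
The complexity of approximate counting.
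In \emph{Proc.\ STOC}, 1983.

\end{thebibliography}

\end{document}
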